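# EFFICIENT ESTIMATION IN THE PROPORTIONAL HAZARDS MODEL FROM TIME-RESTRICTED NESTED CASE-CONTROL DATA

Claude

*Autonomous unpublished manuscript*

Chen (2004) improved Thomas' estimator using only covariates measured at the sampling times, and left open whether the result is semiparametrically efficient. This paper finds the efficiency bound for general time-dependent covariates and constructs an estimator that attains it. Under weaker conditions than Chen's, the new estimator has strictly smaller asymptotic variance in every direction and at every parameter value, including the null. The gain comes from recognizing subjects who appear in more than one sampled risk set. If subject identities are erased, Chen's variance is shown to be the sharp bound. For time-fixed covariates the new bound has a closed form.

**1. Introduction.** Time-restricted nested case-control (n-c-c) data consist of the failure times and the covariate values of each case and its controls at those times. Censoring times, risk set sizes and covariate histories are unavailable. The standard estimator for such data is that of Thomas (1977), whose asymptotic theory is due to Goldstein and Langholz (1992). Chen (2004) lowered its variance away from the null by pooling controls from neighboring failure times. He observed that the efficiency of his estimator was an open question. Our aim is to settle it.

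Most work on efficiency in n-c-c studies assumes that follow-up is known for the whole cohort; see Robins, Rotnitzky and Zhao (1994), Samuelsen (1997), Chen (2001), Scheike and Juul (2004) and Zeng and Lin (2014). Those methods do not apply here. Goldstein and Zhang (2009) showed that Thomas' estimator is efficient at the null in a highly stratified model without censoring, where different sampled sets are independent. For a single cohort with time-restricted data, we know of no improvement on Chen's variance and of no information bound.

The information that Chen's estimator misses is easy to describe. A subject seen at time $s$ was at risk at all earlier times, whether or not it was sampled then. Comparing its earlier selections with their expected number gives mean-zero statistics that are correlated with the sampling error. We show that these statistics, together with comparisons of cases and controls, carry all the information. The lower bound is proved for the actual design, in which the unobserved risk set sizes make the subjects' data dependent.

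Section 2 fixes notation. The estimator and the results are in Section 3, and Section 4 evaluates the gain in an example. Section 5 discusses scope. All proofs are in the Appendix.

**2. The estimators of Thomas and Chen.** Let $V=(Z(\cdot),C)$ consist of a $d$-dimensional covariate process and a censoring time in $[0,\tau]$, and let $Q$ be its law. Given $V$, the life time $T$ has hazard $\lambda(t)=\lambda_0(t)e^{\beta^\top Z(t)}$. Put
$$Y=T\wedge C,\quad Y(t)=1(Y\ge t),\quad N(t)=1(T\le t\wedge C),\quad dM=dN-\lambda Y\,dt.$$
The cohort consists of $n$ independent copies $X_i$ of $X=(V,N)$, with law $P=(\beta,\lambda_0,Q)$. At each failure time, independently, $m\ge1$ controls are drawn without replacement from the other subjects at risk. If fewer than $m$ remain, all are taken.

Let $K_i$ count the times at which subject $i$ is drawn as a control. Its *record* $\omega_i$ has one entry $(t,Z_i(t),\text{case or control})$ for each jump of $N_i$ or $K_i$. For a record $\omega$, let $L$ be the time of the last entry, with $L=0$ if there is none. Let $\omega_{t-}$ be the part before $t$, and $\omega\setminus t$ the record with any entry at $t$ deleted.

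The *linked data* are the nonempty records. They are the time-restricted data of Chen (2004) with the subject indices retained. The *unlinked data* are the same entries with the indices erased. The estimators of Thomas and Chen use only the unlinked data.

Define
$$y(t)=EY(t),\quad b(t)=E\{e^{\beta^\top Z(t)}\mid Y\ge t\},\quad \theta=mb,\quad \rho=\theta\lambda_0,\quad R(t)=\int_0^t\rho\,ds.$$
Chen's estimator has asymptotic variance $\Sigma^{-1}$, where
$$\Sigma=\int_0^\tau E\{w(Z-\bar z)^{\otimes2}\lambda Y\}\,dt,\qquad w=\frac{\theta}{\theta+e^{\beta^\top Z}},\qquad \bar z=\frac{E(wZ\lambda Y)}{E(w\lambda Y)}.$$
Here and below, time arguments are suppressed inside integrals. Let $\mathcal P$ be the class of laws satisfying:

(i) $Z$ is left continuous with right limits and is bounded by a constant;

(ii) $\lambda_0$ is bounded away from zero and infinity;

(iii) $y(\tau)>0$;

(iv) $\Sigma$ is positive definite;

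(v) $b$ has bounded variation.

REMARK. Chen's conditions imply these. His differentiability and weak convergence assumptions are replaced by (v), which holds whenever the total variation of $Z$ has finite mean. Condition (iv) says that no nonzero contrast of $Z(t)$ is constant on the risk set for almost all $t$. Thomas' information is then also positive definite, so his estimator $\hat\beta_P$ is $n^{1/2}$-consistent [Goldstein and Langholz (1992)].

**3. An efficient estimator and its inference.** In a large cohort, a subject at risk is drawn as a control at a rate close to $\rho(t)$. Define the *reference law* of $(X,K)$ by letting $K$, given $X$, be a Poisson process of rate $\rho$ on $[0,Y)$. Such sampling is used as a design in the case-base method [Saarela (2016)]; here it is only a tool. For functions of a single $(X,K)$, the symbols $E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the reference law and its $L^2$ space.

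For bounded measurable $H$ and $f$, with $f(t,\omega)=0$ when $L\le t$, set
$$g_1(H)=\int_0^\tau H(t,Z(t),\omega_{t-})\{\theta\,dN-e^{\beta^\top Z}dK\},\qquad g_2(f)=\int_0^\tau f(t,\omega\setminus t)\{dK-\rho\,dt\}.$$
Both are functions of the record and have mean zero given $V$. The second is an augmentation term in the spirit of Robins, Rotnitzky and Zhao (1994). Call $H$ *centered* if $E(H\lambda Y)=0$ for almost all $t$, and $f$ *centered* if $Ef(t,\omega)=0$ for almost all $t$.

Let $\mathcal G_0$ be the closed span of all $g_1(H)$ and $g_2(f)$, and $\mathcal G$ the closed span of those with $H$ and $f$ centered. Define
$$\ell^*=\text{the projection of }\dot\ell=\int_0^\tau Z\,dM\text{ on }\mathcal G,\qquad \Sigma_*=E\,\ell^{*\otimes2}.\tag{3.1}$$

The estimator is built from two kinds of kernels on pairs of records. Divide $(0,\tau]$ into $\lceil n^{2/3}\rceil$ intervals $I_j$ of equal length $h$. The first kind pools controls locally, as Chen does, but in Mantel–Haenszel form:
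$$u(\omega,\omega')=\frac1h\sum_j\int_{I_j}\!\int_{I_j}\{H(t,Z(t),\omega_{t-})-H(s,Z'(s),\omega'_{s-})\}e^{\beta^\top Z'(s)}\,dN(t)\,dK'(s).\tag{3.2}$$
For the second kind, take a dyadic subinterval $I$ with $\sup I<\tau$. Let $\pi(\omega)=1(L>\sup I)$, and let $\phi(\omega)$ vanish when $\pi$ does. Write $\phi^I(\omega)=\int_I\phi(\omega\setminus t)\,dK(t)$ and set
$$u(\omega,\omega')=\phi^I(\omega)\pi(\omega')-\pi^I(\omega)\phi(\omega').\tag{3.3}$$

Let $H$ range over the indicators of a countable algebra generating the Borel sets of its domain. Let $\phi$ range over $\pi$ times such indicators. Fix an enumeration of all the resulting kernels, and let $\mathbf u$ be the vector of the first $\nu=\lceil\log n\rceil$. Put
$$U(\beta)=\frac1{n^2}\sum_{i,k}\mathbf u(\omega_i,\omega_k),\qquad \hat g_i=\frac1n\sum_k\{\mathbf u(\omega_i,\omega_k)+\mathbf u(\omega_k,\omega_i)\}.$$
Evaluate $\hat W=n^{-1}\sum_i\hat g_i^{\otimes2}$ and $\hat D=-\partial U/\partial\beta^\top$ at $\hat\beta_P$. The proposed estimator is
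$$\hat\beta=\hat\beta_P+\hat\Sigma_*^{-1}\hat c^\top U(\hat\beta_P),\qquad \hat c=(\hat W+\nu^{-1}\mathrm{Id})^{-1}\hat D,\qquad \hat\Sigma_*=\hat c^\top\hat D.\tag{3.4}$$
Empty records contribute nothing to these sums. The use of a growing number of moments follows Newey (1988), and the ridge term follows Carrasco and Florens (2000).

A *submodel* through $P$ is a family
$$P_u=(\beta+uv,\ e^{u\gamma}\lambda_0,\ (1+uS_0)Q),$$
where $v\in\mathbb R^d$, the functions $\gamma(t)$ and $S_0(V)$ are bounded, and $ES_0=0$.

**THEOREM 1.** *For every $P\in\mathcal P$,*
$$n^{1/2}(\hat\beta-\beta)\to N(0,\Sigma_*^{-1}),$$
*and $\hat\Sigma_*\to\Sigma_*$ in probability. The estimator is regular: along every submodel, $n^{1/2}(\hat\beta-\beta)-uv$ has the same limit under $P_{u/\sqrt n}$. Moreover, $\Sigma_*-\Sigma$ is positive definite.*

To state optimality, fix $x\ne0$ in $\mathbb R^d$. For any sequence of estimators $\check\beta$, define the local risk
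$$\mathcal R(\check\beta,P)=\sup\ \liminf_{n\to\infty}\ \max_{u\in\mathcal U}\ E_{u/\sqrt n}\Big(A\wedge\big[x^\top\{n^{1/2}(\check\beta-\beta)-uv\}\big]^2\Big).$$
The supremum is over submodels lying in $\mathcal P$ for small $u$, finite sets $\mathcal U\subset\mathbb R$ and constants $A$. For a regular estimator, $\mathcal R$ is the second moment of the limit law of $n^{1/2}x^\top(\check\beta-\beta)$.

Write $P'\to P$ for convergence in the following sense. The laws lie in $\mathcal P$, share $\beta$ and have a common covariate bound; $\lambda_0'\to\lambda_0$ uniformly; and, under some coupling,
$$|C'-C|+\int_0^{C\wedge C'}|Z'-Z|\,dt\to0\quad\text{in probability}.$$

**THEOREM 2.** *For every $P\in\mathcal P$ and every $\check\beta$ based on the linked data,*
$$\limsup_{P'\to P}\mathcal R(\check\beta,P')\ge x^\top\Sigma_*^{-1}x.\tag{3.5}$$
*Equality holds for $\hat\beta$.*

**THEOREM 3.** *For estimators based on the unlinked data, (3.5) holds with $\Sigma$ in place of $\Sigma_*$. Equality is attained at every $P\in\mathcal P$ by a version of (3.4).*

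REMARK. A submodel through $P$ preserves every almost sure restriction on $(Z,C)$, such as the absence of censoring, although the statistician is not told of it. This is the reason for the upper limit in (3.5). The next result gives a case where the upper limit can be removed.

For time-fixed $Z$, let $q(t,Z)=P(L\le t\mid Y\ge t,Z)$ under the reference law. This is the chance that a subject at risk at $t$ is never seen afterwards. Put $p(t)=P(L>t)$ and
$$w_*=\frac{\theta}{\theta+q\,e^{\beta^\top Z}}.$$
Let $\mathrm{Cov}_t(A,B)=E\{w_*(A-\bar A)(B-\bar B)^\top\lambda Y\}$, where bars denote means weighted by $w_*\lambda Y$.

**PROPOSITION.** *If $P\in\mathcal P$ has time-fixed covariates, then*
$$\Sigma_*=\int_0^\tau\left[\mathrm{Cov}_t(Z,Z)-\frac{\mathrm{Cov}_t(Z,q)^{\otimes2}}{\mathrm{Cov}_t(q,q)+\rho(t)p(t)}\right]dt.\tag{3.6}$$
*Suppose also that the law of $C$ given $Z$ almost surely has support $[0,\tau]$ and an atom at $\tau$. Then $\mathcal R(\check\beta,P)\ge x^\top\Sigma_*^{-1}x$ for every $\check\beta$ based on the linked data, so $\hat\beta$ is efficient at $P$ within the time-fixed model.*

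**4. A numerical illustration.** Take a time-fixed covariate, $\beta=0$, $m=1$ and $C=\tau$. Let $s$ be the probability of surviving to $\tau$. The full cohort information is $(1-s)\operatorname{var}Z$, and the estimators of Thomas and Chen both retain half of it. Here $q(t)=\exp(-2\int_t^\tau\lambda_0)$, so (3.6) gives
$$\Sigma_*=\{1-s-s(\pi/4-\arctan s)\}\operatorname{var}Z.$$

TABLE 1. *Asymptotic efficiency relative to the full cohort, computed from (3.6)*

| Proportion failing | 0.01 | 0.10 | 0.25 | 0.50 | 0.75 | 0.90 |
|---|---|---|---|---|---|---|
| Thomas, Chen | 0.500 | 0.500 | 0.500 | 0.500 | 0.500 | 0.500 |
| Proposed | 0.503 | 0.527 | 0.574 | 0.678 | 0.820 | 0.924 |

The gain is slight for a rare outcome, since few subjects appear twice. As $s\to0$, a single control per case recovers all of the full cohort information.

**5. Concluding remarks.** Chen's question has a definite answer under either reading of time-restricted data. With subject identities, the sharp variance is $\Sigma_*^{-1}$, which is always strictly below his. Without them, it is $\Sigma^{-1}$.

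For general covariate processes, $\Sigma_*$ is given by the projection (3.1) rather than in closed form, and optimality is in the local minimax sense of (3.5). The results are first order. The ordering of the kernels and the ridge constant will matter in finite samples, and we have not studied their choice.

## APPENDIX

**Proofs of the Theorems and the Proposition.** For bounded $\xi$ and $a$, write
$$M[\xi]=\int\xi\,dM,\qquad s[a]=\int a(t)(dK-\rho Y\,dt).$$
Put $F(t)=E(\lambda Y)=\rho y/m$ and $p(t)=P(L>t)$. Call $\phi(X,K)$ *tame* if $|\phi|_*=\sup|\phi|/\{1+K(\tau)\}^r$ is finite for some $r$; implied constants may depend on $r$.

For the actual study, write $\mathbb P_n\phi=n^{-1}\sum_i\phi(X_i,K_i)$ and $\mathbb G_n\phi=n^{1/2}(\mathbb P_n\phi-E\phi)$. Let $\|\cdot\|_p$ denote the $L^p$ norm in the actual study, and let $n_t=\sum_iY_i(t)$.

**LEMMA 1.** *For tame $\phi$ and every $p<\infty$,*
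$$\|\mathbb G_n\phi\|_p\lesssim|\phi|_*,\qquad \|\mathbb G_n\phi\|_2\lesssim\|\phi\|+n^{-1/4}|\phi|_*.$$
*If $\phi$ is orthogonal to every $s[a]$, then $\mathbb G_n\phi\to N(0,\operatorname{var}\phi)$.*

PROOF. Use the filtration generated by all the $V_i$ and by the past of all the $N_i$ and $K_i$. The intensity of $K_i$ is $\rho_iY_i$, where
$$\rho_i=\pi_t\sum_{k\ne i}\lambda_kY_k,\qquad \pi_t=\min\{1,m/(n_t-1)\}.$$
It is bounded, so each moment of $K_i(\tau)$ is bounded uniformly in $n$. With $\hat\rho=m\sum_k\lambda_kY_k/n_t$, condition (iii) gives, uniformly in $t$,
$$\|Y_i(\rho_i-\hat\rho)\|_p\lesssim n^{-1},\qquad \|\hat\rho-\rho\|_p\lesssim n^{-1/2}.\tag{A.1}$$

Under the reference law, consider the conditional mean of $\phi$ given $V$ and the past. Let $A(t)$ and $B(t)$ be its jumps caused by a failure and by a control entry at $t$. They are predictable and of order $|\phi|_*\{1+K(t-)\}^r$, and
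$$\phi=E(\phi\mid V)+\int A\,dM+\int B(dK-\rho Y\,dt).$$
This identity is pathwise, so it also holds for each cohort member. Hence $n^{1/2}\mathbb G_n\phi$ is the sum of three terms: the centered i.i.d. sum of the $E(\phi\mid V_i)$, the martingale
$$\sum_i\int\{A_i\,dM_i+B_i(dK_i-\rho_iY_i\,dt)\},$$
and the drift $\sum_i\int B_iY_i(\rho_i-\rho)\,dt$. Burkholder's inequality and (A.1) give the first bound.

Now apply that bound, for each $t$, to $BY$, $A\lambda Y$, $A^2\lambda Y$ and $B^2Y$. Write $\bar B=E(B\mid Y\ge t)$. The drift equals $n\int y\bar B(\hat\rho-\rho)\,dt$ up to $O(|\phi|_*)$ in $L^2$. At a failure, the martingale jumps by the case's $A$ plus the controls' $B$'s. Its predictable variation divided by $n$ is therefore
$$\int\{E(A^2\lambda Y+B^2\rho Y)+2m\bar BE(A\lambda Y)+m(m-1)F\bar B^2\}\,dt$$
up to $O(n^{-1/2}|\phi|_*^2)$ in $L^1$. Since
$$\operatorname{var}\phi=\operatorname{var}E(\phi\mid V)+\int E(A^2\lambda Y+B^2\rho Y)\,dt,$$
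the second bound follows. Orthogonality to every $s[a]$ means that $\bar B=0$. The last assertion then follows from the martingale central limit theorem, with the i.i.d. terms taken as the first $n$ increments. □

Let $D_tG$ be the change in $G(X,K)$ when a control entry is added at $t$. Mecke's formula [Last and Penrose (2018), Theorem 4.1], applied given $X$, yields
$$\langle G,g_2(f)\rangle=E\int f(t,\omega)\,D_tG\,\rho\,dt.\tag{A.2}$$
Also $g_1(H)=M[H\theta]-\int He^{\beta^\top Z}(dK-\rho Y\,dt)$. So $\sigma=M[v^\top Z+\gamma]+s[a]$ satisfies
$$\langle\sigma,g_1(H)\rangle=E\int H\theta(v^\top Z+\gamma-a)\,dN,\qquad \langle\sigma,g_2(f)\rangle=E\int af\rho\,dt.\tag{A.3}$$

**LEMMA 2.** *Let $\mathcal N$ be the space of all $M[\gamma]+s[a]$ with $\gamma,a$ nonrandom. Then $\mathcal G=\mathcal G_0\cap\mathcal N^\perp$. Consequently, if $k$ is the projection of $\sigma$ on $\mathcal G_0$,*
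$$v^\top\Sigma_*v=\inf\|k\|^2,\tag{A.4}$$
*where the infimum is over step functions $\gamma$ and $a$.*

PROOF. By (A.3), $\mathcal G\perp\mathcal N$. For the converse, take $g=g_1(H)+g_2(f)$. Put $\bar H=E(H\lambda Y)/F$, $\bar f=Ef(t,\omega)/p$ and $s^\circ[a]=g_2(a(t)1(L>t))$. Then $g-g_1(\bar H)-s^\circ[\bar f]\in\mathcal G$, and (A.3) gives
$$\langle g,M[\gamma]\rangle=\int\gamma\theta F\bar H\,dt,\qquad \langle g,M[a]+s[a]\rangle=\int a\rho p\bar f\,dt.\tag{A.5}$$
Taking $\gamma=\bar H$ shows that $\int\bar H^2dt\lesssim\|g\|^2$.

By (A.2), $\|s^\circ[a]\|^2=\int a^2\rho p\,dt$. Next, $D_tg_1(H)$ equals $-He^{\beta^\top Z}$ at $t$ plus an integral over $(t,\tau]$. That integral has mean zero and vanishes when $L\le t$. With $\xi(t)=P(L>t\mid V,Y\ge t)$, it follows that
$$\langle g_1(H),s^\circ[a]\rangle=-E\int a\xi H\theta\lambda Y\,dt=-\langle g,M[a\xi]\rangle.$$
Taking $a=\bar f$ gives $\|s^\circ[\bar f]\|^2=\langle g,s^\circ[\bar f]+M[\bar f\xi]\rangle$. Since $\|M[\bar f\xi]\|^2\lesssim\int\bar f^2p\,dt$, we obtain $\int\bar f^2p\,dt\lesssim\|g\|^2$.

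Suppose now that such functions $g$ converge to a limit orthogonal to $\mathcal N$. By these two bounds, $\bar H$ converges in $L^2(dt)$ and $\bar f$ in $L^2(p\,dt)$. By (A.5), both limits are zero. The limit of $g$ therefore lies in $\mathcal G$.

Thus the projection of $\mathcal N$ on $\mathcal G_0$ is dense in $\mathcal G_0\ominus\mathcal G$, which proves (A.4). □

The next lemma handles the dependence in the design. It is an instance of local asymptotic normality (LAN) under loss of information [Le Cam and Yang (1988)], proved by the characteristic function form of Stein's method [Tikhomirov (1980)].

**LEMMA 3.** *Let a submodel in $\mathcal P$ have score $S=S_0+M[v^\top Z+\gamma]$. The linked data under $P_{u/\sqrt n}$ form a LAN family with information*
$$\iota=\min_a\|E\{S+s[a]\mid\omega\}\|^2.$$
*Hence $\mathcal R(\check\beta,P)\ge(x^\top v)^2/\iota$ for every $\check\beta$.*

PROOF. The quadratic form
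$$\|E(s[a]\mid\omega)\|^2=\int a^2\rho y\,dt-E\operatorname{var}\Big(\int a\rho Y\,dt\Bigm|\omega\Big)$$
is a coercive form minus a compact one. It is strictly positive for $a\ne0$, because $s[a]$ is observed when the subject fails. It is therefore coercive, and a minimizer $a\in L^2(dt)$ exists.

Put $k=E\{S+s[a]\mid\omega\}$ and $\chi=S+s[a]-k$. The term $\int a\,dK$ cancels in $\chi$, so $\chi$ is bounded. The normal equations say that $k\perp s[a']$ for all $a'$. Thus $\langle\chi,s[a']\rangle=\int aa'\rho y\,dt$. Since $E(\chi\mid\omega)=0$, the same inner product equals $-\int a'\rho E\{\chi Y(t)\}\,dt$. Consequently,
$$E\{\chi Y(t)\}=-a(t)y(t),\qquad E(\chi S)=ES^2-\iota.\tag{A.6}$$
In particular, $a$ is bounded and $k$ is tame.

Let $\mathcal O$ be generated by all the records, and let $X_{-i}$ denote the cohort without subject $i$. Let $\Omega_i$ be the event that at least $ny(\tau)/2$ other subjects are at risk at $\tau$. Its complement has exponentially small probability.

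The probability of the selected control sets is $\prod\binom{n_t-1}{m}^{-1}$, the product being over failure times. On $\Omega_i$, as a function of $X_i$, this is proportional to $\prod_{t<Y_i}\{1-m/(n_t-1)\}$. The corresponding factor under the reference law is $e^{-R(Y_i)}$. Therefore
$$E(\chi_iW_i\mid\mathcal O,X_{-i})=0,\qquad W_i=1_{\Omega_i}\,e^{-R(Y_i)}\prod_{t<Y_i}\Big(1-\frac m{n_t-1}\Big)^{-1}.\tag{A.7}$$

Let $\hat R(t)=m\int_0^t n_s^{-1}\sum_idN_i(s)$ and $\varepsilon_n=n^{1/2}(\hat R-R)$. By (A.1) and the martingale central limit theorem, $\varepsilon_n$ is tight with continuous limits, and its supremum has bounded moments. The $W_i$ are bounded, and $W_i=1+n^{-1/2}\varepsilon_n(Y_i)+O(n^{-1})$ in $L^1$.

Approximate $\varepsilon_n$ by step functions on a fixed grid, and use Lemma 1 and (A.6). This gives, in $L^1$,
$$n^{-1/2}\sum_i\chi_iW_i=n^{1/2}\mathbb P_n\chi-\int ay\,d\varepsilon_n+o(1).$$
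There are $m$ controls per case, so
$$n^{1/2}\mathbb P_ns[a]=\int a(n_t/n)\,d\varepsilon_n+o(1)=\int ay\,d\varepsilon_n+o(1).$$
Hence $B_n=n^{1/2}\mathbb P_n(S-k)$ equals $n^{-1/2}\sum_i\chi_iW_i+o(1)$ in $L^1$.

Let $\varphi_n(u)=E(e^{\mathrm iuB_n}\mid\mathcal O)$. The variable $B_n-n^{-1/2}S_i$ is determined by $(\mathcal O,X_{-i})$. So (A.7), Lemma 1 and (A.6) give
$$\begin{aligned}\varphi_n'(u)&=\mathrm in^{-1/2}\sum_iE\{\chi_iW_i(1-e^{-\mathrm iuS_i/\sqrt n})e^{\mathrm iuB_n}\mid\mathcal O\}+o(1)\\&=-u(ES^2-\iota)\varphi_n(u)+o(1)\end{aligned}$$
in $L^1$, uniformly for bounded $u$. Thus the conditional law of $B_n$ given $\mathcal O$ tends in probability to $N(0,ES^2-\iota)$.

The sampling mechanism does not involve the parameter. The complete data likelihood ratio is therefore
$$\exp\{u(n^{1/2}\mathbb P_nk+B_n)-u^2ES^2/2+o_P(1)\},$$
and it is uniformly integrable by contiguity. Its conditional mean given $\mathcal O$ is
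$$\exp\{un^{1/2}\mathbb P_nk-u^2\iota/2\}+o_P(1).$$
By Lemma 1, $n^{1/2}\mathbb P_nk\to N(0,\iota)$. This proves LAN. The risk bound is the local asymptotic minimax theorem [van der Vaart and Wellner (1996), Theorem 3.11.5]. □

PROOF OF THEOREM 1. The proof has four steps.

*Step 1 [Linearization].* For a kernel (3.2), let $\hat A_{1j},\dots,\hat A_{4j}$ be the sample means of
$$\int_{I_j}H\,dN,\qquad \int_{I_j}e^{\beta^\top Z}dK,\qquad \int_{I_j}dN,\qquad \int_{I_j}He^{\beta^\top Z}dK.$$
Their reference means $A_{1j},\dots,A_{4j}$ are the integrals over $I_j$ of $\bar HF$, $\theta F$, $F$ and $\theta\bar HF$. The corresponding coordinate of $U(\beta)$ is
$$h^{-1}\sum_j(\hat A_{1j}\hat A_{2j}-\hat A_{3j}\hat A_{4j}).$$
Expand it in the differences $\hat A-A$. On $I_j$, put $H_n=(A_{3j}H-A_{1j})/h$.

The constant term is $O(h\sum_j\operatorname{osc}_{I_j}\theta)=O(h)$, by (v). The linear term is the centered sample mean of $g_1(H_n)$ plus an integral against $dN$ whose integrand on $I_j$ is $O(\operatorname{osc}_{I_j}\theta)$. That integral contributes $O(h)$ in $L^1$.

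For the quadratic term, split each $\hat A_{lj}-A_{lj}$ into a martingale increment $\mu_{lj}$ and a drift. In every $L^p$, these are $O((h/n)^{1/2})$ and $O(hn^{-1/2})$, by Rosenthal's inequality, Lemma 1 and (A.1). Products involving a drift thus contribute $O(n^{-1}h^{-1/2})$.

The predictable covariation of the first two martingales minus that of the last two has density
$$n^{-2}\pi_t\lambda_0\sum_{i\ne k}Y_iY_ke^{\beta^\top(Z_i+Z_k)}(H_i-H_k)=0.$$
So the $\mu_{1j}\mu_{2j}-\mu_{3j}\mu_{4j}$ are martingale differences in $j$. Each has $L^2$ norm $O(h/n)$, and together they also contribute $O(n^{-1}h^{-1/2})$.

For a kernel (3.3), the coordinate is $\mathbb P_n\phi^I\,\mathbb P_n\pi-\mathbb P_n\pi^I\,\mathbb P_n\phi$, and $E\phi^I=E\phi\int_I\rho$. By Lemma 1, it equals $\mathbb P_ng_2(f)+O(n^{-1})$ in $L^1$, where $f=1_I(t)(\phi E\pi-\pi E\phi)$ is centered.

Let $\mathbf g_n$ be the vector of these $\nu$ functions $g_1(H_n)$ and $g_2(f)$. Uniformly over coordinates,
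$$\|U(\beta)-\mathbb P_n\mathbf g_n\|_1\lesssim n^{-2/3}.\tag{A.8}$$

Taking $p$ large in the moment bounds gives $\max|\hat A-A|/h=O_P(n^{-1/7})$. The same holds with a factor $Z$ in the integrands. The vector $\hat g_i$ is the linear term above with $\hat A$ in place of $A$ and $\hat\beta_P$ in place of $\beta$. With Lemma 1, we obtain entrywise
$$\hat W=W_n+O_P(n^{-1/7}),\qquad \hat D=D_n+O_P(n^{-1/7}),\tag{A.9}$$
where $W_n=E\mathbf g_n^{\otimes2}$ and $D_n=E\mathbf g_n\dot\ell^\top$. The second derivatives of $U$ near $\beta$ are $O_P(1)$.

*Step 2 [Approximation of $\ell^*$].* Let $c_n=(W_n+\nu^{-1}\mathrm{Id})^{-1}D_n$ and $\ell_n=c_n^\top\mathbf g_n$. We show that $\ell_n\to\ell^*$ in $L^2$, working with one coordinate at a time.

Both $g_1$ and $g_2$ are continuous into $L^2$ under bounded convergence in measure of their arguments. For fixed $H$, we have $H_n\to F(H-\bar H)$ in this sense. Linear combinations of these limits approximate every centered $H$. A centered $f$ is approximated by averaging it over each dyadic interval $I$, multiplying by $\pi$ and recentering. Hence the limits of the coordinates of $\mathbf g_n$ span a dense subspace of $\mathcal G$.

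Since $c_n$ minimizes $\|\dot\ell-c^\top\mathbf g_n\|^2+\nu^{-1}|c|^2$, it follows that
$$\limsup\|\dot\ell-\ell_n\|\le\|\dot\ell-\ell^*\|.$$
By (A.3), $\mathbf g_n$ is orthogonal to $M[\gamma]+s[a]$ whenever $\gamma\theta$ and $a\theta$ are constant on each $I_j$. Every weak limit point of $\ell_n$ therefore lies in $\mathcal G_0\cap\mathcal N^\perp=\mathcal G$. By the last display, it must be $\ell^*$, and the convergence is in norm.

*Step 3 [Asymptotic normality].* Both $|c_n|$ and $|\ell_n|_*$ are bounded by powers of $\log n$. By (A.9), $\hat c-c_n=O_P(n^{-1/8})$. Hence $\hat\Sigma_*=E\ell_n\dot\ell^\top+o_P(1)\to\Sigma_*$, which is invertible by Step 4. Taylor expansion of (3.4) and (A.8) give
$$n^{1/2}(\hat\beta-\beta)=\hat\Sigma_*^{-1}\mathbb G_n\ell_n+o_P(1).$$

Choose a tame $\phi\in\mathcal G$ close to $\ell^*$. By Lemma 1, $\mathbb G_n\phi$ is asymptotically normal and
$$\limsup\|\mathbb G_n(\ell_n-\phi)\|_2\lesssim\|\ell^*-\phi\|.$$
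Thus $\mathbb G_n\ell_n\to N(0,\Sigma_*)$. A submodel score $S$ is also orthogonal to every $s[a]$. The convergence therefore holds jointly with $\mathbb G_nS$, with covariance $E\ell^*S=\Sigma_*v$. Le Cam's third lemma gives regularity.

*Step 4 [Strict improvement].* Let $g_C=g_1(w(Z-\bar z)/\theta)\in\mathcal G$. We have
$$\langle g_1(H_1),g_1(H_2)\rangle=E\int H_1H_2\theta^2\lambda Y/w\,dt.$$
With (A.3), this shows that $g_C$ is the projection of $\dot\ell$ on the span of the $g_1(H)$ with $H$ centered, and that $\operatorname{var}g_C=\Sigma$. Hence $\Sigma_*-\Sigma=\operatorname{var}(\ell^*-g_C)$.

Suppose that $v^\top\ell^*=v^\top g_C$. Then $v^\top g_C$, like $v^\top\dot\ell$, is orthogonal to $g_2(f)$ for all centered $f$. Put $\psi_t=(1-w)v^\top(Z(t)-\bar z(t))$, so that $D_t(v^\top g_C)=-\psi_t$. By (A.2), for almost all $t$, $E(\psi_t\mid\omega)$ equals a constant $c_t$ on $\{L>t\}$.

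Restricting to failures in $(t,t+\delta]$ gives, for continuous $\phi$,
$$\int_t^{t+\delta}E\{(\psi_t-c_t)\phi(Z(s))\lambda(s)Y(s)\}\,ds=0.$$
For almost all $t$, $Z$ and $Y(\cdot)$ are almost surely continuous at $t$. Dividing by $\int_t^{t+\delta}\lambda_0$ and letting $\delta\downarrow0$ shows that $\psi_t=c_t$ on $\{Y\ge t\}$. But $E\psi_tY(t)=0$ by the definition of $\bar z$. So $\psi_t=0$ on the risk set, and (iv) forces $v=0$. □

PROOF OF THEOREM 2. Let $v=\Sigma_*^{-1}x$ and fix a small $\eta>0$. By (A.4), there are step functions $\gamma,a$ for which the projection $k$ satisfies $\|k\|^2\le v^\top\Sigma_*v+\eta$. This $k$ is a mean-zero function of $\omega$, and (A.3) holds with $k$ in place of $\sigma$.

We construct a law $P'$ near $P$ and a submodel through it whose information is at most about $\|k\|^2$. Primed quantities refer to $P'$.

*Step 1 [A law with stepwise covariates].* By (v), we can partition $(0,\tau]$ into intervals $I_j=(\tau_{j-1},\tau_j]$ of length at most $\epsilon$ such that, in the interior of each, $\theta$ oscillates by at most $\epsilon$ and $a,\gamma$ equal constants $a_j,\gamma_j$. In Steps 1–3, $o(1)$ refers to $\epsilon\to0$ with $\eta$ fixed, uniformly in the indices and covariate values.

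Let $r_j=\int_{I_j}\rho$ and $l_j=\int_{I_j}\lambda_0$. Let $\xi_j$ be independent times with densities $\rho/r_j$ on $I_j$. Define
$$\chi_j(t)=1(C>t)\exp\Big\{(1-2\eta)r_j+(1-\eta)l_je^{\beta^\top Z(t)}-\int_{I_j}1(C>s)(\rho+\lambda)\,ds\Big\}.$$
Write $\pi=P(\xi_j<C\mid V)$ and $\bar e=E\{e^{\beta^\top Z(\xi_j)}\mid\xi_j<C,V\}$. Then
$$\bar\chi_j=E\{\chi_j(\xi_j)\mid V\}=\pi\exp\{(1-\pi)(r_j+l_j\bar e)-\eta(2r_j+l_j\bar e)+o(r_j)\}.$$
For small $\epsilon$, therefore, $\bar\chi_j\le e^{-\eta r_j}$. If $C\ge\tau_j$, then also $\bar\chi_j\ge e^{-O(\eta r_j)}$.

Given $V$, generate $V'$ one interval at a time. With probability $1-\bar\chi_j$, censor at $\tau_{j-1}$. Otherwise, draw $\xi_j$ from its law reweighted by $\chi_j/\bar\chi_j$, and set $Z'=z_j=Z(\xi_j)$ on $I_j$. Take $\lambda_0'=(1-\eta)\lambda_0$. Then $P'\to P$ as $\eta,\epsilon\to0$, and $P'\in\mathcal P$ eventually, by continuity of $\Sigma$.

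Under $P'$, the law of $(z_1,\dots,z_j)$ on the event of being at risk at $\tau_j$ is $\mu_j'=e^{(1-2\eta)R(\tau_j)}\mu_j$, where
$$\mu_j(\cdot)=E\Big[1(C>\xi_j)\,e^{-\int_0^{C\wedge\tau_j}(\rho+\lambda)}\,1\{(Z(\xi_1),\dots,Z(\xi_j))\in\cdot\}\Big].$$
After normalization, the $z_j$-marginal is within a factor $1+o(1)$ of the law of $Z(\xi_j)$ given $Y\ge\xi_j$. Hence $b'=b(1+o(1))$ almost everywhere, and $r_j'=(1-\eta+o(1))r_j$.

*Step 2 [The submodel].* Let $A$ be a nonempty set of interval indices, and let $j=\max A$. Let $E_A$ be the event that, up to $\tau_j$, the record $\omega$ has one control entry in each $I_i$ with $i\in A$, and no other entry. Denote the covariate values in these entries by $z_A$. Then
$$P(E_A,dz_A)=\mu_j(dz_A)\prod_{i\in A}r_i.$$
Put $\psi_A=E(k\mid E_A,z_A)$ and $[j]=\{1,\dots,j\}$. For $i\in[j]\setminus A$, apply (A.3) with $f=1_{I_i}(t)1_{E_A}\phi(z_A)$. It gives $\mu_j(\psi_{A\cup\{i\}}\mid z_A)=\psi_A+a_i$. By iteration,
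$$\mu_j(\psi_{[j]}\mid z_A)=\psi_A+\sum_{i\in[j]\setminus A}a_i.\tag{A.10}$$

We take the directions $v$ and $\gamma$ at $P'$. We choose $S_0'$ so that, for every $j$, the logarithmic derivative of $\mu_j'$ along the submodel is
$$\psi_{[j]}-\sum_{i\le j}a_i(1-r_i').$$
This prescribes a square-integrable logarithmic derivative for each measure $Q'(C'\ge\tau_j,dz_1\cdots dz_j)$. Differencing successive measures gives the derivative of $Q'$ on $\{C'=\tau_j\}$, and the total mass of the derivative telescopes to zero. At each step, the conditional probability of censoring is at least $1-e^{-\eta r_j}$. So the resulting $S_0'$ lies in $L^2(Q')$.

Bounded approximations of $S_0'$ give submodels in $\mathcal P$, since the paths are step functions on a fixed grid. The risk bound of Lemma 3 therefore extends to $S'=S_0'+M'[v^\top Z'+\gamma]$. It suffices to show that
$$\|E'\{S'+s'[a]\mid\omega'\}\|\le\|k\|+o(1).\tag{A.11}$$

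Let $\bar\omega$ list the intervals in which $\omega'$ has entries, with the covariate value in each and whether it contains a failure. Given $\bar\omega$, the rest of $\omega'$ is independent of $V'$. Also, $S'+s'[a]$ differs by $o(1)$ in $L^2$ from a function of $(V',\bar\omega)$, because an interval with two entries has probability $O(\epsilon)$ of occurring. We may thus replace the conditional mean in (A.11) by $k'=E'\{S'+s'[a]\mid\bar\omega\}$.

A *prefix* is an initial segment of such a list. A prefix $(A,z_A)$ with no failure has measure
$$\mu_j'(dz_A)\,e^{-R'(\tau_j)}\prod_{i\in A}(e^{r_i'}-1).\tag{A.12}$$
If the prefix ends in a failure, the factor $1-e^{-r_j'}$ in (A.12) is replaced by $\exp(l_j'e^{\beta^\top z_j})-1$.

The mean of $k'$ given a prefix is the logarithmic derivative of its measure when $\rho'$ is also perturbed to $e^{ua}\rho'$. By (A.10), this mean is
$$\psi_A+O(\epsilon|A|)\qquad\text{or}\qquad\psi_A+v^\top z_j+\gamma_j-a_j+O(\epsilon|A|),\tag{A.13}$$
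for a prefix without or with a failure, respectively.

*Step 3 [Comparison with a randomized function of $\omega$].* Let $\alpha_i=\exp\{(1-2\eta)r_i-r_i'\}$. For small $\epsilon$, we have $\alpha_i\le1$ and $\alpha_i(e^{r_i'}-1)/r_i\le1-\eta/2$. Build a list $\tilde\omega$ by reading $\omega$ one interval at a time:

- If $I_i$ has no entry, continue with probability $\alpha_i$.
- If its only entry is a control, then with probability $\alpha_i(e^{r_i'}-1)/r_i$ write it down and continue.
- If its first entry is a failure, write it down with probability $1-\eta$.

In all cases where we do not continue, the list ends. Put $\tilde k=E(k\mid\tilde\omega)$, so that $\|\tilde k\|\le\|k\|$.

A prefix of $\tilde\omega$ without failure has exactly the measure (A.12), and $\tilde k$ has mean $\psi_A$ given it.

For prefixes ending in failure, let $G_A$ be the event that $\omega$ follows the pattern $A\setminus\{j\}$ up to $\tau_{j-1}$ and that its first entry in $I_j$ is a control. Let $t$ be the time of that entry. Then $E_A\subset G_A$ and $P(E_A\mid G_A,z_A,t)=1-O(\epsilon)$.

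Apply $Eg_1(H)=0$ and (A.3), with $H$ equal to $\phi(z_A)/\theta$ on this pattern and zero elsewhere. The first identity shows that the failure prefix has measures under the two laws whose ratio is $1+o(1)$. The second shows that the mean of $\tilde k$ given this prefix is
$$v^\top z_j+\gamma_j-a_j+\frac{E\{k/\theta(t)\mid G_A,z_A\}}{E\{1/\theta(t)\mid G_A,z_A\}}.$$
By the Cauchy–Schwarz inequality, the ratio differs from $\psi_A$ by $o(1)E(k^2\mid G_A,z_A)^{1/2}$.

The measure of the failure prefix is at most a constant times $(1-\eta/2)^{|A|}P(G_A,dz_A)$. A record belongs to at most one $G_A$ for each value of $|A|$. Hence the sum and integral of $E(k^2\mid G_A,z_A)$ over failure prefixes is $O(\|k\|^2/\eta)$.

Consider now the signed measures $k'\,dP'$ and $\tilde k\,d\tilde P$, where $\tilde P$ is the law of $\tilde\omega$. By (A.13) and these bounds, the difference of their prefix measures has a density, relative to the prefix measure of $P'$, whose $L^2$ norm is $o(1)$.

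A list ending in failure has the same measure as its prefix. Any other list has the measure of its prefix minus that of the one-step extensions. Under $P'$, this difference is at least a fixed fraction $q_0>0$ of the prefix measure, because the event rates are bounded. It follows, using Cauchy–Schwarz for the extensions, that
$$\frac{d\tilde P}{dP'}=1+o(1),\qquad \int\Big(k'-\tilde k\frac{d\tilde P}{dP'}\Big)^2dP'=o(1).$$
This proves (A.11). Letting $\epsilon\to0$ and then $\eta\to0$ gives (3.5), since $(x^\top v)^2/v^\top\Sigma_*v=x^\top\Sigma_*^{-1}x$.

*Step 4 [Equality].* Theorem 1 gives $\mathcal R(\hat\beta,P')=x^\top\Sigma_*(P')^{-1}x$. For any $v$,
$$v^\top\Sigma_*v=\sup_g\{2\langle g,v^\top\dot\ell\rangle-\|g\|^2\}.$$
By density, we may restrict $g$ to the centered versions of $g_1(H)+g_2(f1(L>t))$ with $H$ and $f$ bounded and continuous.

As $P'\to P$, the functions $\theta'$ and the centering functions converge boundedly in measure. The records can be coupled so that their times and types agree with probability tending to one and their covariate values converge. Each term in the supremum is therefore continuous in $P$. Hence $v^\top\Sigma_*v$ is lower semicontinuous, and $x^\top\Sigma_*^{-1}x$ is upper semicontinuous. □

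PROOF OF THEOREM 3. For attainment, use only the kernels (3.2) with $H=H(t,z)$. In forming $\hat W$, treat each entry as a record of its own. The estimator then depends only on the unlinked data. The bound (A.9) still holds, since the covariance of two functions $g_1$ is the mean of the sum of the products of their jumps. The proof of Theorem 1 applies with $g_C$ in place of $\ell^*$ and gives the variance $\Sigma^{-1}$, which is continuous in $P$.

For the lower bound, let $v=\Sigma^{-1}x$. Pointwise minimization shows that $v^\top\Sigma v$ is the infimum of
$$\mathcal J=\int E[\{\lambda(v^\top Z+\gamma+\varphi)^2+\rho\varphi^2\}Y]\,dt$$
over continuous $\gamma(t)$ and $\varphi(t,Z(t))$. Fix such a pair.

Form $P'$ on a grid of mesh $\epsilon$ as follows. On $I_j$, replace $Z$ by $z_j$, a rounding of $Z(\tau_j)$ to a finite set. Round $C$ down to the grid, and add a small independent probability of censoring at each grid point. This can be done so that $P'\to P$.

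Let $n_j(\mathbf z)$ be the number at risk at the start of $I_j$ with history $\mathbf z=(z_1,\dots,z_j)$. Let $np_j(\mathbf z)$ be its mean, and $np_j^+(\mathbf z)$ the mean number of these who survive $I_j$. The survivors are censored or pass to histories $(\mathbf z,z)$ multinomially, with probabilities $\pi(\mathbf z,z)$. Put $\delta_j(\mathbf z)=p_j(\mathbf z)\varphi(\tau_j,z_j)$, with $\delta_0=0$ and $p_0^+=1$.

Take the submodel with directions $v,\gamma$ in which the transition probabilities have derivatives $\dot\pi$ given by
$$p_j^+(\mathbf z)\dot\pi(\mathbf z,z)+\delta_j(\mathbf z)\pi(\mathbf z,z)=\delta_{j+1}(\mathbf z,z).\tag{A.14}$$
The censoring cell absorbs the total change.

Under $P'_{u/\sqrt n}$, consider an enlarged observation. It consists of the shifted counts $n_j-\lfloor un^{1/2}\delta_j\rfloor$, the failure times, and the histories of each case and its controls. The unlinked data are a function of this observation, and the function does not involve $u$.

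The likelihood ratio of the enlarged observation has two kinds of factors. The first are ratios of multinomial probabilities at the grid points. By (A.14), the conditional means of the shifted counts under $u$ and under $0$ differ by $O_P(1)$. Their covariances divided by $n$ have the same nonsingular limit. By the local central limit theorem, these factors tend to one.

The second kind come from the failures and control selections within intervals. At given shifted counts, the number at risk with each history is multiplied by
$$1+un^{-1/2}\{\tilde\varphi+o_P(1)\},\qquad \tilde\varphi=\varphi(\tau_j,z_j)+O(\epsilon).$$
The score at a failure is thus the case's value of $v^\top Z'+\gamma+\tilde\varphi$, plus the sum of the controls' values of $\tilde\varphi$ centered at the risk set mean. The two parts are conditionally uncorrelated to first order. Second-order expansion and the martingale central limit theorem give LAN with information
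$$\int\big[E'\{\lambda'(v^\top Z'+\gamma+\tilde\varphi)^2Y'\}+\rho'y'\operatorname{var}'(\tilde\varphi\mid Y'\ge t)\big]dt.$$
As $P'\to P$, this is at most $\mathcal J+o(1)$. The minimax theorem gives $\mathcal R(\check\beta,P')\ge(x^\top v)^2/(\mathcal J+o(1))$. It remains to take the infimum of $\mathcal J$. □

PROOF OF THE PROPOSITION. Let $K^\circ$ count the last entry of the record if it is a control. Since that entry reveals $Z$, the function
$$\zeta(H)=g_1(H)+g_2(He^{\beta^\top Z}1(L>t))=\int H\{\theta\,dN-e^{\beta^\top Z}dK^\circ-e^{\beta^\top Z}\rho1(L>t)\,dt\}$$
belongs to $\mathcal G_0$. The $\zeta(H)$ and the $g_2(f)$ together span $\mathcal G_0$.

Use the filtration generated by $Z$, $1(L>0)$, $N$, $K^\circ$ and $K-K^\circ$. On $\{L\ge t\}$, these three counting processes have intensities $\lambda/(1-q)$, $\rho q/(1-q)$ and $\rho$. Thus $\zeta(H)$ is a martingale integral orthogonal to $s^\circ[a]$. With (A.3), this gives
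$$\langle\zeta(H_1),\zeta(H_2)\rangle=E\int H_1H_2\theta^2\lambda Y/w_*\,dt,\qquad \langle\sigma,\zeta(H)\rangle=E\int H\theta(v^\top Z+\gamma-aq)\lambda Y\,dt.$$
Put
$$k=\zeta\big(w_*(v^\top Z+\gamma-aq)/\theta\big)+s^\circ[a].$$
Then $\sigma-k$ is orthogonal to every $\zeta(H)$. It is also orthogonal to every $g_2(f)$, by (A.2), because $D_tk=a(t)$ for $t<L$. So $k$ is the projection of $\sigma$ on $\mathcal G_0$, and
$$\|k\|^2=\int\big[E\{w_*(v^\top Z+\gamma-aq)^2\lambda Y\}+a^2\rho p\big]dt.$$
Minimizing over $\gamma$ and $a$ for each $t$ and using (A.4) proves (3.6).

For the second claim, let $k_0=k-E(\sigma\mid\omega)$. It has mean zero, is orthogonal to $\mathcal G_0$ and depends only on the last entry. By Lemma 3 and (A.4), it suffices to show that $k_0$ lies in the closure of the functions $E(S_0\mid\omega)$.

Let $G$ be the residual of $k_0$ from that closure. Then $E(G\mid V)=0$, and $G$ also depends only on the last entry. Denote its value by $G_1(t,z)$ if that entry is a failure, by $G_0(t,z)$ if it is a control, and by $G_\emptyset$ if the record is empty. The atom of $C$ at $\tau$ makes $G_0$ and $G_1$ square integrable in $t$ for almost every $z$.

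With $\Lambda(t)=\int_0^t\lambda$, the condition $E(G\mid Z=z,C=c)=0$ reads
$$\int_0^cG_1\lambda e^{-\Lambda}dt+e^{-\Lambda(c)}\xi(c)=0,\qquad \xi(c)=e^{-R(c)}\Big\{G_\emptyset+\int_0^cG_0\rho e^{R}dt\Big\}.$$
By continuity and the support assumption, it holds for all $c\in[0,\tau]$. Taking $c=0$ gives $G_\emptyset=0$. Differentiation gives
$$d\xi/dc=\rho(G_0-\xi)=-\lambda(G_1-\xi).$$
These equations say that $G=\zeta(H)$ with $H=(G_1-\xi)/\theta$. The isometry for $\zeta$, applied given $Z$, shows that $E\int H^2Y\,dt<\infty$. Truncating $H$ then gives $G\in\mathcal G_0$. Hence $\|G\|^2=\langle G,k_0\rangle=0$. □

## REFERENCES

CARRASCO, M. and FLORENS, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. *Econometric Theory* **16** 797–834.

CHEN, K. (2001). Generalized case-cohort sampling. *J. R. Stat. Soc. Ser. B* **63** 791–809.

CHEN, K. (2004). Statistical estimation in the proportional hazards model with risk set sampling. *Ann. Statist.* **32** 1513–1532.

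GOLDSTEIN, L. and LANGHOLZ, B. (1992). Asymptotic theory for nested case-control sampling in the Cox regression model. *Ann. Statist.* **20** 1903–1928.

GOLDSTEIN, L. and ZHANG, H. (2009). Efficiency of the maximum partial likelihood estimator for nested case control sampling. *Bernoulli* **15** 569–597.

LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

LE CAM, L. and YANG, G. L. (1988). On the preservation of local asymptotic normality under information loss. *Ann. Statist.* **16** 483–520.

NEWEY, W. K. (1988). Adaptive estimation of regression models via moment restrictions. *J. Econometrics* **38** 301–339.

ROBINS, J. M., ROTNITZKY, A. and ZHAO, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* **89** 846–866.

SAARELA, O. (2016). A case-base sampling method for estimating recurrent event intensities. *Lifetime Data Anal.* **22** 589–605.

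SAMUELSEN, S. O. (1997). A pseudo-likelihood approach to analysis of nested case-control studies. *Biometrika* **84** 379–394.

SCHEIKE, T. H. and JUUL, A. (2004). Maximum likelihood estimation for Cox's regression model under nested case-control sampling. *Biostatistics* **5** 193–206.

THOMAS, D. C. (1977). Addendum to "Methods of cohort analysis: Appraisal by application to asbestos mining," by F. D. K. Liddell, J. C. McDonald and D. C. Thomas. *J. Roy. Statist. Soc. Ser. A* **140** 483–485.

TIKHOMIROV, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.

VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

ZENG, D. and LIN, D. Y. (2014). Efficient estimation of semiparametric transformation models for two-phase cohort studies. *J. Amer. Statist. Assoc.* **109** 371–383.
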